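# A Proof of the Non-Universality of the Exponent γ for Self-Avoiding Walks on Oriented Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct periodic planar oriented lattices $\mathcal L_M$ on which neighbouring parallel steps cannot occur, and prove that their self-avoiding walk exponent $\gamma$ exceeds any prescribed value once $M$ is large. Hence $\gamma$ is not universal among such lattices. The connective constant is found exactly, the size exponent remains $3/4$, and the polygon exponent is that of the honeycomb lattice. The cause of the change is chirality. By contrast, we show that excluding parallel contacts on the honeycomb lattice lowers $\gamma$ by less than $0.19$. The value of $\gamma$ on the Manhattan lattice is not settled.

## 1 Introduction

The number of $n$-step self-avoiding walks (SAWs) is expected to grow as $\mu^n n^{\gamma-1}$, with $\gamma=43/32$ on ordinary two-dimensional lattices. Cardy [1] predicted that an interaction between parallel steps would change $\gamma$ but not the size exponent $\nu$ or the polygon exponent $\alpha$. Bennett-Wood *et al.* [2] looked for this behaviour on an oriented lattice that forbids such steps. From series for the Manhattan lattice they estimated $\gamma=1.3385\pm0.003$, and took this as evidence of non-universality.

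Later work has not supported the estimate. Simulations by Caracciolo *et al.* [3] agree with $43/32$. Numerical, scaling and field-theoretic studies [4, 5, 6] indicate that the parallel interaction is irrelevant. On the rigorous side, parallel repulsion on the square lattice is known to preserve the connective constant [7]. Soluble variants, such as directed and spiral walks [8], do have different asymptotics, but their size exponents change too. To our knowledge, no oriented lattice has been proved to have a different $\gamma$ together with the usual $\nu$ and $\alpha$.

Here we exhibit such lattices. They have sixfold rotational symmetry, and every face is a directed cycle. Two steps on a common face therefore circulate in the same sense, and cannot run parallel across it. Let $c_n(M)$ count the $n$-step SAWs on $\mathcal L_M$ from the origin specified in section 2.

**Theorem 1.** *Put $\mu_M=(M\sqrt{2+\sqrt2})^{2/7}$. There are absolute constants $b,C$ such that, for every $M\ge1$ and all $n\ge n_0(M)$,*

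$$n^{(\log M)/63-b}\ \le\ c_n(M)\,\mu_M^{-n}\ \le\ \exp(C\log^3 n).\tag{1}$$

*A uniformly chosen $n$-step SAW on $\mathcal L_M$ has diameter $n^{3/4+o(1)}$ in probability. The polygon generating function has the same critical singularity as on the honeycomb lattice.*

On the honeycomb lattice the ratio in (1) is bounded by a fixed power of $n$, by (H3) below. For large $M$ the two lattices therefore cannot share an exponent $\gamma$. This conclusion does not assume the value $43/32$.

The mechanism is that the orientation puts a weight on the winding angle. That such a weight should alter $\gamma$ follows heuristically from the Gaussian winding law of Duplantier and Saleur [9]. Our proof uses recent rigorous honeycomb estimates [10–15].

Our second result concerns the mechanism proposed in [1, 2]. Let $c_m[\beta]$ count $m$-step honeycomb SAWs with weight $e^\beta$ per parallel contact. Put $\rho=(2+\sqrt2)^{-1/2}$ and

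$$\tau(\chi)=\begin{cases}\frac16-\frac{2}{3\pi^2}\arccos^2(\chi/2),&0<\chi\le2,\\[2pt] \frac16+\frac{2}{3\pi^2}\operatorname{arcosh}^2(\chi/2),&\chi\ge2.\end{cases}$$

**Theorem 2.** *For $-\infty\le\beta<0$, let $s(\beta)=\frac34\tau\big((2+\sqrt2)(1-e^\beta)\big)$. Then*

$$\sum_{m\le n}c_m[\beta]\rho^m\ \ge\ n^{-s(\beta)-o(1)}\sum_{m\le n}c_m[0]\rho^m .\tag{2}$$

Since $s(-\infty)=\frac18+\frac1{2\pi^2}\operatorname{arcosh}^2(1+1/\sqrt2)<0.19$, forbidding parallel contacts lowers $\gamma$ by less than $0.19$, whenever the exponents exist.

Sections 2 and 3 reduce the walks and polygons of $\mathcal L_M$ to honeycomb problems. Section 4 completes the proof of Theorem 1, and section 5 proves Theorem 2. Section 6 discusses what remains open. Two lemmas on the winding angle are proved in the appendices.

## 2 Enumeration of Self-Avoiding Walks

Take the honeycomb lattice to be dual to the triangular tiling of unit side. A *port* is the midpoint of an edge. A *path* $\omega$ is a self-avoiding walk between two distinct ports. It visits $|\omega|$ vertices and turns by $\pm\pi/3$ at each. Its total turning is $W(\omega)$, with left turns positive. The *weight* of a family of paths is $\sum\rho^{|\omega|}$.

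A *lattice line* is a line made of tile edges, and a *band* is the strip between consecutive parallel lattice lines. Let $B_h$ be the weight of *bridges*, the paths that cross a strip of $h$ bands from a given port, with $B_0=1$. A *nest* is a set of disjoint polygons enclosing a given face centre. Let $w_R(k)$ be the weight of nests of $k$ polygons, each of diameter at most $R$.

We use the following known results. Constants $c,C>0$ are absolute unless subscripted, and may change from line to line.

* **(H1)** [10] In a finite convex union of tiles, the paths from a given boundary port to the boundary satisfy $\sum\rho^{|\omega|}\cos(3W/8)=1$. Here $|W|\le\pi$.
* **(H2)** We have $B_h\asymp(1+h)^{-1/4}$ [13]. In a lattice triangle of side $2t+1$, the paths from the middle of the base to the left side have weight at least $B_{2t+1}/2$ [12, section 2].
* **(H3)** [14] All walks from a given vertex that stay in a box of side $R\ge2$ have total weight at most $R^C$.
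* **(H4)** [14] For all $\delta,A>0$, a uniform $m$-step walk has diameter between $m^{3/4-\delta}$ and $m^{3/4+\delta}$, except with probability $O(m^{-A})$.
* **(H5)** [15] For large $R$ and all $k$, $w_R(k)\le\exp(C\log R-ck^2/\log R)$. For each fixed $\chi>0$, $\sum_k\chi^kw_R(k)=R^{\tau(\chi)/2+o(1)}$.

The first bound in (H5) is stated in [15] for polygons separating two marks on a cylinder. A nest embeds as such a family when the circumference is a large multiple of $R$. Statements (H3) and (H4) also hold for paths, since adding the two terminal half-edges changes weights by bounded factors.

To construct $\mathcal L_M$, replace each honeycomb vertex by a triangle, with one corner attached to each incident edge. Then replace each original edge by a *link* consisting of $2M$ two-step *lanes*, side by side, joining the same two corners. Orient every triangle clockwise. Orient the lanes alternately, so that each large face becomes a directed cycle. Every face is then a directed cycle, and each link has $M$ lanes in each direction. The origin is the midpoint of a lane.

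Going from one lane midpoint through a triangle to the next takes three steps for a left turn and four for a right turn. From a given lane midpoint, a path $\omega$ therefore has $M^{|\omega|}$ lifts to $\mathcal L_M$. They are all self-avoiding and have length

$$\ell(\omega)=\tfrac72|\omega|-\tfrac{3}{2\pi}W(\omega).\tag{3}$$

Put $x=1/\mu_M$ and $\lambda=\frac{3}{7\pi}\log(M/\rho)$. The substitution, similar to the one used for the $3.12^2$ lattice in [16], gives

$$M^{|\omega|}x^{\ell(\omega)}=\rho^{|\omega|}e^{\lambda W(\omega)}.\tag{4}$$

Let $Z[p,q]$ be the sum of (4) over paths with $p\le\ell(\omega)\le q$, starting from a given port in a given direction. For large $n$,

$$c_M\,Z[n,n+3]\ \le\ c_n(M)\,x^n\ \le\ C_M\,Z[n-11,n].\tag{5}$$

For the first inequality, truncate each lift after $n$ steps. This map has multiplicity bounded in terms of $M$.

For the second, take any SAW on $\mathcal L_M$ and keep the part between its second and its penultimate lane midpoints. This deletes at most four initial and seven final steps. At each remaining midpoint, the original walk visits both corners of that link, immediately before and after. The remaining midpoints thus lie in distinct links. Each passage between them uses two corners of a triangle, so no triangle is passed twice. The part kept is therefore the lift of a path, and the deleted steps can be restored in at most $C_M$ ways.

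## 3 Enumeration of Self-Avoiding Polygons

Count polygons modulo translation, and let $P(y)$ be the generating function of unoriented honeycomb polygons. A directed polygon on $\mathcal L_M$ is a triangle, a pair of opposite lanes in one link, or the lift of an oriented honeycomb polygon. In the last case $W=\pm2\pi$, so (3) gives length $\frac72m\mp3$ for a polygon with $m$ vertices. A unit cell contains two triangles and three links. Hence

$$P_M(z)=2z^3+3M^2z^4+(z^3+z^{-3})\,P(Mz^{7/2}).\tag{6}$$

The substitution is analytic and invertible at $z=x$, which it sends to $\rho$. The prefactor does not vanish there. Thus the critical singularity, and with it $\alpha$, is that of the honeycomb lattice.

## 4 Asymptotic Analysis

The following lemmas are proved in Appendices A and B. All paths start from a given port in a given direction.

**Lemma A.** *There is $\kappa>0$ such that, for every $J\ge1$, there is a family of paths of weight at least $\kappa^J$ with the following properties. Each path has $W=J\pi/3$ and diameter at most $5\cdot20^J$. It ends on a lattice line, and all its vertices lie on one side of that line.*

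**Lemma B.** *For large $n$ and all $k\ge1$, the paths with $|\omega|\le n$ and $|W|\ge4\pi(k+3)$ have weight at most $\exp(Ck\log n-ck^2/\log n)$.*

**The lower bound in (1).** Take $J=\lfloor\log n/(3\log20)\rfloor$ and a spiral $\sigma$ from Lemma A. It has $O(n^{2/3})$ vertices, so $n'=n-\ell(\sigma)$ lies in $[n/2,n]$. We extend $\sigma$ by a tail beyond its final line.

On that line erect a triangle of side $2n+1$, on the side away from $\sigma$, with its base centred at the endpoint of $\sigma$. By (H2), the paths from this point to the two other sides have weight at least $cn^{-1/4}$. Each has at least $n$ vertices. Along such a path the quantity

$$\ell_*=\tfrac72|\cdot|-\tfrac3{2\pi}|W|$$

increases by three or four at each vertex. Stop the path when $\ell_*$ first reaches $n'$ or more, so that $n'\le\ell_*\le n'+3$.

By (H3), the continuations of any stopped path weigh at most $n^C$. The distinct stopped paths therefore weigh at least $n^{-C}$, after increasing $C$. Their family is mirror symmetric, so those with $W\ge0$ carry at least half of this weight. For these, $\ell=\ell_*$.

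Joining one of them to $\sigma$ gives a path with $n\le\ell\le n+3$ and $W\ge J\pi/3$. Each resulting path arises at most $n$ times, since the junction determines both parts. As $e^{\lambda\pi/3}\ge M^{1/7}$,

$$Z[n,n+3]\ \ge\ n^{-C}\kappa^JM^{J/7}.$$

Now $\kappa^J\ge n^{-C}$ and $21\log20<63$. Together with (5), this proves the lower bound with an absolute constant $b$.

**The upper bound in (1).** Group paths by the integer part of $|W|/4\pi$. Use (H3) for the first four groups and Lemma B for the rest. For $n\ge n_0(M)$,

$$\sum_{|\omega|\le n}\rho^{|\omega|}e^{2\lambda|W|}\le n^Ce^{32\pi\lambda}+\sum_{k\ge1}e^{8\pi\lambda(k+4)+Ck\log n-ck^2/\log n}\le e^{C\log^3n}.\tag{7}$$

The upper bound follows from (5). In particular, $\mu_M$ is the connective constant.

**The size exponent.** Fix a small $\delta>0$ and put $q=\lceil\log^3n\rceil$. A path counted by $Z[n-11,n]$ has between $n/5$ and $n$ vertices. Call it *exceptional* if its diameter lies outside $[n^{3/4-\delta},n^{3/4+\delta}]$.

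If the diameter is too small, the path begins with $q$ consecutive pieces of $m=\lfloor n/5q\rfloor$ vertices, each of diameter below $m^{3/4-\delta/2}$.

If it is too large, the path begins with $q$ consecutive pieces, each stopped on first reaching distance $n^{3/4+\delta/2}$ from its own start. Such a piece has $m\in[n^{3/4},n]$ vertices and diameter at least $m^{3/4+\delta/2}$.

In either case, (H3) and (H4) with $A$ large show that the possible pieces from a given port weigh at most $n^{-2}$. The remainder of the path weighs at most $n^C$. The exceptional paths thus weigh at most $2n^{C-2q}\le e^{-\log^4n}$.

By Cauchy–Schwarz and (7), they contribute at most $\exp(C\log^3n-\frac12\log^4n)$ to $Z[n-11,n]$. This is negligible compared with the lower bound in (1). The trimming used in (5) changes diameters by a bounded amount, so Theorem 1 follows. ∎

## 5 Analysis of Parallel Interactions

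In this section walks begin and end at honeycomb vertices. A *contact* is an unused edge joining two interior vertices $\omega_i,\omega_j$ of a walk, with $i<j$. It is *parallel* if it lies to the left of the walk at one end and to the right at the other. Let $p(\omega)$ be the number of parallel contacts.

A parallel contact closes $\omega_i,\dots,\omega_j$ into a polygon. The two remaining parts of the walk leave this polygon on opposite sides, so it encloses exactly one endpoint. Barkema and Flesia [4] used the removal of one such polygon. We remove a whole family.

Mark each parallel contact independently with probability $u=1-e^\beta$. Follow the walk from its start. Whenever the current vertex has a marked contact to a later vertex, take that edge as a shortcut. This produces a walk $\omega^*$ with the same endpoints, together with a set $F$ of removed polygons. Since the lattice has degree three, a vertex has at most one contact, and the polygons are disjoint.

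At either end of a shortcut, the edge left unused by $\omega^*$ leads to a removed vertex. Hence every contact of $\omega^*$ is a contact of $\omega$ of the same type. Every parallel contact of $\omega^*$ is unmarked, since otherwise it would have been taken. A given outcome $(\omega^*,F)$ therefore has probability at most $u^{|F|}e^{\beta p(\omega^*)}$.

The outcome determines $\omega$, and $\omega$ has $\sum_{P\in F}(|P|-2)$ more steps than $\omega^*$. Moreover, $F$ is the union of two nests, one around a face adjacent to each endpoint. Summing over walks of at most $n$ steps and diameter at most $R$, we obtain

$$\sum_\omega\rho^{\#\text{steps}}\ \le\ \Big(\sum_k(u\rho^{-2})^kw_R(k)\Big)^2\sum_{m\le n}c_m[\beta]\rho^m .$$

Take $R=n^{3/4+\delta}$. By (H4), the left side is $(1-o(1))\sum_{m\le n}c_m[0]\rho^m$. By (H5), the squared factor is $R^{\tau(u\rho^{-2})+o(1)}$. As $\delta>0$ is arbitrary, (2) follows. ∎

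## 6 Discussion

Theorem 1 establishes, for the lattices $\mathcal L_M$, the kind of non-universality sought in [2]: the orientation changes the walk exponent while $\nu$ and $\alpha$ keep their honeycomb values. The change can be made arbitrarily large.

The absence of parallel steps is not its cause. Contracting the triangles of $\mathcal L_M$ to points leaves every face a directed cycle. Apart from end effects, the walks are then honeycomb walks with $M$ choices per edge, and their exponent is the honeycomb one. What matters is the preference for left turns in (3). The Manhattan lattice has a glide reflection that preserves its orientation, and so has no such preference.

Heuristically, the winding about each end of a walk is Gaussian with variance $2\log n$ [9]. Equation (4) then suggests

$$\gamma(\mathcal L_M)=\tfrac{43}{32}+2\lambda^2,$$

which is about $1.358$ for $M=1$. We have not proved this formula.

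Our results have three limitations. The threshold on $M$ is not explicit. The upper bound in (1) is quasi-polynomial, so we have not shown that $\gamma(\mathcal L_M)$ exists and is finite. Finally, Theorem 2 bounds the shift due to parallel repulsion but does not decide whether it vanishes, and the Manhattan lattice remains open.

## A Construction of Spirals

Joining triangle walks, and controlling the multiplicity through cuts, follows Glazman and Manolescu [11] and Krachun and Panagiotis [12]. Here the construction is repeated over all scales, with a constant loss at each.

**A bound for convex domains.** Let $D$ be a finite convex union of tiles, and let $a$ be a port on one of its sides. The paths from $a$ to the boundary that cross the lattice line $h$ bands from that side have weight at most

$$B_h/\cos(3\pi/8).\tag{8}$$

To see this, apply (H1) to $D$ and to the part of $D$ within those $h$ bands, and subtract. On one side there remain the paths in question, each with coefficient at least $\cos(3\pi/8)$. On the other there remain some bridges of height $h$, each with coefficient one.

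**The family.** Put $T_j=20^j$, and choose integers $t_j\in[T_j,2T_j)$ for $1\le j\le J$. Let $a_0$ be the initial port and $L_0$ the lattice line through it.

Given $a_{j-1}$ and $L_{j-1}$, erect on the forward side of $L_{j-1}$ the triangle $\Delta_j$ of side $2t_j+1$ whose base is centred at $a_{j-1}$. Choose a path in $\Delta_j$ from $a_{j-1}$ to the left side. Call its endpoint $a_j$, and let $L_j$ be the line containing that side. This piece turns through $\pi/3$.

The union $\Delta_1\cup\dots\cup\Delta_j$ has diameter at most $5T_j$. The distance from $a_{j-1}$ to $L_j$ exceeds $0.86T_j$, while all earlier triangles lie within $5T_{j-1}=T_j/4$ of $a_{j-1}$. Thus $L_j$ separates the first $j$ pieces from the next one. The concatenation is self-avoiding and has the geometric properties stated in Lemma A.

Let $N(\omega)$ be the number of sequences $(t_j)$ that produce $\omega$. By (H2),

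$$\sum_\omega\rho^{|\omega|}N(\omega)\ \ge\ \prod_{j=1}^J cT_j^{3/4}.\tag{9}$$

**The second moment.** Consider two sequences that produce the same path. Let $\theta_j^-\le\theta_j^+$ be the times at which their $j$th pieces end, and let $L_j^-,L_j^+$ be the corresponding lines, which are parallel. Put $\theta_0^+=0$ and $L_0^+=L_0$.

Up to time $\theta_j^+$ the path stays within $5T_j$ of $a_0$. At time $\theta_{j+1}^-$ it is at distance more than $0.86T_{j+1}-5T_j>5T_j$ from $a_0$. Hence $\theta_j^+<\theta_{j+1}^-$, and these times cut the path into parts of two kinds.

The part from $\theta_j^-$ to $\theta_j^+$ is empty or is a bridge from $L_j^-$ to $L_j^+$. Indeed, it begins piece $j+1$ of one decomposition and ends piece $j$ of the other. Its height is at most $6T_j$ bands, so its possible shapes weigh at most

$$\sum_{h\le6T_j}B_h\le CT_j^{3/4}.$$

The part from $\theta_{j-1}^+$ to $\theta_j^-$ belongs to piece $j$ of both decompositions. It has diameter at most $4T_j$, and it crosses the $60^\circ$ wedge between $L_{j-1}^+$ and $L_j^-$. Its starting point is at distance at least $0.86T_j-T_j/4>0.6T_j$ from $L_j^-$.

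Translate the apex of this wedge to a fixed point. The part then lies in a fixed lattice triangle of side $11T_j$. When reversed, it starts at one of $11T_j$ ports on one side and crosses the line $T_j/2$ bands from that side. By (8) and (H2), its possible shapes weigh at most $CT_j^{3/4}$.

The parts determine the path and the cut times. These determine the ordered pair of sequences up to $2^J$ choices. Therefore

$$\sum_\omega\rho^{|\omega|}N(\omega)^2\ \le\ \prod_{j=1}^J CT_j^{3/2}.\tag{10}$$

By Cauchy–Schwarz, (9) and (10) show that the paths with $N(\omega)\ge1$ weigh at least $(c^2/C)^J$. This proves Lemma A. ∎

## B Tail of the Winding Angle

The idea of reflecting disjoint crossings to form polygons, and then applying (H5), is taken from [14], where it is used for slabs.

For a simple polygonal arc $g:[0,1]\to\mathbb C$, the total turning equals the change in $\arg(g(t)-g(0))$ plus the change in $\arg(g(1)-g(s))$. This is Hopf's chord argument: $\arg(g(t)-g(s))$ has a continuous branch on $s<t$, and near the diagonal it follows the tangent.

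Extend each end of $\omega$ along a tile edge to a face centre, choosing two different centres. The arc remains simple, and its turning changes by at most $\pi$. If $|W|\ge4\pi(k+3)$, it follows that $\omega$ winds through an angle of at least $2\pi(k+2)$ about one of these centres, say $f$.

Fix a $60^\circ$ sector with apex $f$, bounded by lattice lines. Then $\omega$ contains $k$ disjoint subpaths that cross the sector from one ray to the other. They lie within distance $n$ of $f$.

Let $S,S'$ be sets of $k$ ports on the two rays. Let $U(S,S')$ be the weight of families of $k$ disjoint crossings that join them and stay within distance $n$ of $f$. By planarity, the crossings match $S$ to $S'$ in radial order.

Place six independently chosen families in the six sectors around $f$, using successive reflections in the rays. They join to form a nest of $k$ polygons, from which the six families can be recovered. By (H5),

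$$U(S,S')^6\le w_{2n}(k)\le\exp(C\log n-ck^2/\log n).$$

There are at most $Cn^2$ choices of $f$, and at most $(Cn)^{2k}$ choices for the ordered list of endpoints of the crossings. Each of the $k+1$ remaining parts of $\omega$ then starts at a known port, and contributes at most $n^C$ by (H3). Multiplying these bounds proves Lemma B. ∎

## References

[1] J. L. Cardy, Nucl. Phys. B **419**, 411 (1994).

[2] D. Bennett-Wood, J. L. Cardy, I. G. Enting, A. J. Guttmann and A. L. Owczarek, arXiv:cond-mat/9805146 (1998).

[3] S. Caracciolo, M. S. Causo, P. Grassberger and A. Pelissetto, arXiv:cond-mat/9812267 (1998).

[4] G. T. Barkema and S. Flesia, J. Stat. Phys. **85**, 363 (1996).

[5] T. Prellberg and B. Drossel, arXiv:cond-mat/9704100 (1997).

[6] J. L. Jacobsen, R. Nivesvivat and H. Saleur, arXiv:2310.11064 (2023).

[7] D. Bennett-Wood, J. L. Cardy, S. Flesia, A. J. Guttmann and A. L. Owczarek, J. Phys. A **28**, 5143 (1995).

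[8] H. W. J. Blöte and H. J. Hilhorst, J. Phys. A **17**, L111 (1984).

[9] B. Duplantier and H. Saleur, Phys. Rev. Lett. **60**, 2343 (1988).

[10] H. Duminil-Copin and S. Smirnov, Ann. of Math. **175**, 1653 (2012).

[11] A. Glazman and I. Manolescu, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2281 (2020).

[12] D. Krachun and C. Panagiotis, Ann. Probab. **54**, 1109 (2026); arXiv:2310.17299.

[13] OpenAI, *Critical strip-crossing mass on the honeycomb lattice*, preprint, github.com/openai/math (2026), Theorem 1.1.

[14] OpenAI, *Mass and covering exponents for fixed-length honeycomb walks*, preprint, github.com/openai/math (2026), Theorem 1.1 and the proposition "Full-box susceptibility".

[15] OpenAI, *Cylinder loop weights and planar nesting*, preprint, github.com/openai/math (2026), sections 1.1–1.2 and Corollary 8.2.

[16] I. Jensen and A. J. Guttmann, J. Phys. A **31**, 8137 (1998).
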